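# Exact Design Invariance in Randomized Experiments via an Embedded Simple Randomized Trial

Claude

*Autonomous unpublished manuscript*

## Abstract

Inference under adaptive randomization is usually justified one estimator at a time, asymptotically, and for a fixed number of strata. We show that the design can instead be removed from the data. For any sequential design with known assignment probabilities, and covariates of any dimension, we construct a computable ranking of the patients whose leading segment coincides exactly with the start of a simple randomized trial. Every test and confidence set for independent data can therefore be used with its finite-sample guarantee. When the assignment probabilities average over time to their targets, only $o(n)$ of the $n$ patients are set aside. Conversely, the trial can then be simulated from $n+o(n)$ simple randomized patients. For finitely many strata the averaging condition is also necessary. We verify it for Pocock–Simon minimization with weakly dependent factors whose number may be nearly proportional to $n$, so that no two patients share a stratum.

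**Keywords:** Comparison of experiments, covariate-adaptive randomization, finite-sample inference, minimization, soft local time.

## 1 Introduction

Permuted blocks, minimization (Taves, 1974; Pocock and Simon, 1975) and response-adaptive rules make treatment assignments dependent. A central aim of the literature on covariate adjustment is a single analysis that is valid whichever design was used. Ye et al. (2023) and Bannick et al. (2025) obtained one for means. Lou et al. (2026) obtained one for distribution and survival functions, using empirical likelihood weights that keep the estimated curves monotone. These results are asymptotic and specific to the estimator. They also assume a fixed number of strata and, for full design invariance, adjust for all of them.

The last requirement is most restrictive for minimization, which is chosen precisely when there are too many strata. It cannot simply be dropped, because interactions between factors add a design-specific term to the variance (Zhao et al., 2024; Zhai and Hu, 2026). For a growing number of factors, Tao and Zhang (2026) bound the marginal imbalances under the usual biased coin. They leave open the behavior of other covariates under that design, and hence inference.

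We remove the design before choosing an estimator. There are three main results.

1. Every sequential trial contains a simple randomized trial that can be identified from the data (Theorem 1). The statement is exact at every sample size and covers deterministic and response-adaptive designs. Existing methods for adaptive data treat particular tasks, such as estimating means and distribution functions or testing sharp hypotheses (Hadad et al., 2021; Nair and Janson, 2023; Waudby-Smith et al., 2024). The embedded trial serves all tasks at once.

2. Under one averaging condition, a trial of size $n$ lies between simple randomized trials of sizes $n-o(n)$ and $n+o(n)$, for every model and decision problem (Theorem 2). Average assignment probabilities were known to govern semiparametric efficiency bounds (Armstrong, 2022; Li and Simchi-Levi, 2026). We show that they govern the whole experiment, and we prove a converse (Theorem 3).

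3. The condition holds for minimization with $K$ independent groups of factors when $(\log n)^{12}\ll K\ll n/(\log n)^2$ (Theorem 4). To our knowledge, this gives the first model-free inference for the usual biased-coin minimization with a diverging number of factors. In particular, the limit theorems of Lou et al. hold for the retained patients without adjusting for any stratum.

The coupling behind Theorems 1 and 2 is the soft local time method of Popov and Teixeira (2015), who used it to place a dependent sequence between two Poisson samples. It is related to the rescaling of marked point processes (Vere-Jones and Schoenberg, 2004). Our observation is that in a randomized experiment the soft local time does not involve the unknown distribution, so the coupling becomes a statistical procedure. For finitely many strata, Bugni et al. (2018) use a related coupling within cells as a proof device. Embedding adaptive data in a larger independent sample also appears in Haghtalab et al. (2021).

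Section 2 defines the designs and the averaging condition. Section 3 gives the procedure, Section 4 the theory, and Section 5 the consequences for inference. Proofs are in the Supplementary Material.

## 2 Sequential Randomization and Exposure

Let $(X_i,Y_{i1},\ldots,Y_{iJ})$, $i=1,\ldots,n$, be independent copies of a covariate and $J$ potential outcomes. They take values in standard Borel spaces and have unknown distribution $P$. An outcome may be an entire censored follow-up record. Patient $i$ receives arm $A_i$, and we observe $O_i=(X_i,A_i,Y_{iA_i})$.

Write $H_i=(U,O_1,\ldots,O_i)$, where $U$ is recorded auxiliary randomness with a known distribution. The covariate and potential outcomes of patient $i$ are independent of $H_{i-1}$. A *sequential design* is specified by
$$
P(A_i=j\mid H_{i-1},X_i,Y_{i1},\ldots,Y_{iJ})=e_{ij}(X_i),
$$
where $e_{ij}(x)$ is a known function of $x$ and $H_{i-1}$. These probabilities may equal 0 or 1. The design and $P$ may change with $n$.

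Fix target probabilities $\pi_j(x)\ge 1/\rho$ that sum to one, where $\rho$ is a constant. Usually they do not depend on $x$. Let $Q$ be the distribution of one observation when arm $j$ is assigned with probability $\pi_j(X)$. By a *simple randomized trial* we mean an independent sample from $Q$.

Given $H_{i-1}$, the observation $O_i$ has density
$$
r_i(o)=e_{ij}(x)/\pi_j(x),\qquad o=(x,j,y),
$$
with respect to $Q$. Although $Q$ is unknown, $r_i$ is known. Define the *exposure*
$$
L_i(o)=\sum_{t\le i}r_t(o).
$$
It accumulates the chances that a patient with covariate $x$ would have received arm $j$, relative to the target. Under simple randomization, $L_n\equiv n$. Our averaging condition is the following.

**(E)** For some constants $d_n=o(n)$, $\;n\,Q\{o:|L_n(o)-n|>d_n\}\to0$ in probability.

Condition (E) involves no strata and does not require the individual probabilities $e_{ij}$ to converge. It holds whenever $L_n/n\to1$ uniformly in probability.

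## 3 Design Adjustment via Ranking

### 3.1 The ranking device

Draw independent standard exponential variables $\xi_1,\ldots,\xi_n$, independently of the trial. Put
$$
G_i(o)=\sum_{t\le i}\xi_t r_t(o),\qquad R_i=G_i(O_i)=\sum_{t\le i}\xi_t\,\frac{e_{tA_i}(X_i)}{\pi_{A_i}(X_i)}. \tag{1}
$$
List the observations as $O_{(1)},\ldots,O_{(n)}$ in increasing order of $R_i$. For a prespecified $m$, the *retained sample* is $O_{(1)},\ldots,O_{(m)}$.

The ranking needs at most $n^2$ evaluations of the assignment rule. It uses no outcomes unless the design does. We also define
$$
\underline G=\inf_o G_n(o),\qquad M=\#\{i:R_i\le\underline G\}. \tag{2}
$$
Any measurable nonnegative lower bound for $G_n$ can replace the infimum.

Rejection sampling, as in the replay method of Li et al. (2011), can also produce independent data. It keeps about $\sum_t\inf_o r_t(o)$ patients, whereas (2) keeps about $\inf_o\sum_t \xi_tr_t(o)$. For minimization with a fixed number of factors and coin probability $0.8$, the first fraction is about 40%. The second tends to 100% under the balance condition of Lou et al.

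### 3.2 Distribution and survival function estimation

Any estimator may now be applied to the retained sample. For example, with constant targets, choose an adjustment covariate $W$, compute the empirical likelihood weights of Lou et al. (2026), and form their weighted distribution function $\hat F_j$ or Kaplan–Meier curve $\hat S_j$. These curves are monotone, and $W$ need not contain the variables used by the design.

The estimates depend on the $\xi_t$, so the random seed should be prespecified. Averaging a curve over the $\xi_t$ removes this dependence and preserves monotonicity. By Jensen's inequality, it does not increase risk under a convex loss.

## 4 Theory

### 4.1 The embedded trial

**Lemma 1** (soft local times). *The trial and $\xi_1,\ldots,\xi_n$ can be constructed from $U$ and a point process $\Pi=\{(\tilde O_k,\Gamma_k):k\ge1\}$ by a recursion that does not involve $P$. Here the $\tilde O_k$ are independent with distribution $Q$, and $\Gamma_1<\Gamma_2<\cdots$ is an independent unit-rate Poisson process. Moreover:*

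*(a) $\{(O_i,R_i):i\le n\}=\{(o,u)\in\Pi:u\le G_n(o)\}$;*

*(b) given the trial and the $\xi_t$, the remaining points form a Poisson process with intensity $Q(do)\,du$ on $\{u>G_n(o)\}$.*

**Theorem 1.** *For every sequential design, every $P$ and every $n$, the construction in Lemma 1 satisfies*
$$
O_{(k)}=\tilde O_k\qquad\text{for all }k\le M .
$$
*Consequently, for every fixed $m\le n$ and measurable set $B$,*
$$
P\{(O_{(1)},\ldots,O_{(m)})\in B,\ M\ge m\}\le Q^m(B), \tag{3}
$$
*and the retained sample is within total variation distance $P(M<m)$ of $Q^m$. Also, $M=\underline G+O_p(n^{1/2})$.*

Since $M$ is observed, it certifies how many patients can be retained. No stability or balance of the design is assumed.

### 4.2 Equivalence with simple randomization

In high dimensions, $\underline G$ may be determined by covariate values that essentially never occur. The next theorem allows for such values and adds the reverse comparison. For $d\ge0$, let
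$$
a_n=\rho\{(6n\log n)^{1/2}+3\log n\},\qquad m_\pm=n\pm\lceil d+3a_n\rceil,
$$
$$
\varepsilon_n=2\rho\,E\big[\min\{1,\ nQ(|L_n-n|>d)\}\big]+4n^{-2}.
$$

**Theorem 2.** *For every sequential design and every $P$, if $m_-\ge1$, the following hold.*

*(i) The retained sample of size $m_-$ is within total variation distance $\varepsilon_n$ of a simple randomized trial of that size.*

*(ii) A randomized algorithm that does not involve $P$ transforms a simple randomized trial of size $m_+$ into data within total variation distance $\varepsilon_n$ of the entire trial $H_n$.*

*Under (E), taking $d=d_n$ gives $m_\pm/n\to1$ and $\varepsilon_n\to0$.*

**Theorem 3.** *Fix a covariate distribution and a design that does not use outcomes. Suppose that, for every conditional distribution of real-valued outcomes, the same randomized algorithm transforms the trial into a sample within total variation distance $\varepsilon$ of $Q^m$. Let $N_B$ count the patients with $(X_i,A_i)$ in a measurable set $B$. Then, for every $k$,*
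$$
P(N_B\ge k)\ge P\{\operatorname{Bin}(m,Q(B))\ge k\}-\varepsilon .
$$

The next proposition verifies (E) in low dimensions.

**Proposition 1.** *Let the targets be constant.*

*(i) Suppose the design uses $x$ only through a stratum $Z$ that has finitely many levels with fixed positive probabilities. Let $n_z$ and $n_{zj}$ be the stratum and stratum-by-arm counts. Then (E) holds if and only if $n_{zj}/n_z\to\pi_j$ in probability for all $z,j$. If the convergence has rate $O_p(n^{-1/2})$, as in condition (D) of Lou et al., then $M=n-O_p(n^{1/2})$.*

*(ii) Let $J=2$ and $\pi_1=1/2$, and code the arms by $T_i=\pm1$. For a fixed covariate distribution and a feature map $\phi$ of fixed dimension, put $D_t=\sum_{i\le t}T_i\phi(X_i)$. Assign $T_i=1$ with probability $\ell(\langle\phi(X_i),D_{i-1}\rangle)$, where $\ell$ is nonincreasing and $\ell(-s)=1-\ell(s)$. If $D_t$ is positive Harris recurrent on a symmetric set containing 0, then (E) holds and $M=n-o_p(n)$.*

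Part (ii) covers continuous covariates. Zhang (2023, Theorem 2.1) gives conditions for the recurrence. We note four consequences of these results.

1. Take any model and any loss with values in $[0,1]$. Let $\mathcal R_m$ be the minimax risk of a simple randomized trial of size $m$, and let $\bar\varepsilon_n$ be the supremum of $\varepsilon_n$ over the model. By Theorem 2, the minimax risk of the actual trial lies between $\mathcal R_{m_+}-\bar\varepsilon_n$ and $\mathcal R_{m_-}+\bar\varepsilon_n$. In this sense, a design satisfying (E) uniformly gains or loses at most $o(n)$ patients.

2. If the design does not use outcomes, $\varepsilon_n$ depends on $P$ only through the covariate distribution. The comparison is then uniform over all outcome distributions.

3. For finitely many strata and designs that do not use outcomes, (E) is necessary. If $m/n\to1$ and $\varepsilon\to0$, applying Theorem 3 to each cell gives $n_{zj}/n_z\to\pi_j$.

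4. The order $n^{1/2}$ in Proposition 1(i) is optimal. Suppose an arm total equals $n\pi_j+o_p(n^{1/2})$, as under permuted blocks. Taking $k=\lceil n\pi_j+n^{1/2}\rceil$ in Theorem 3 shows that $\varepsilon\to0$ requires $(n-m)/n^{1/2}\to\infty$, whatever algorithm is used. Theorem 1 and Proposition 1(i) show that this is also sufficient under (D).

### 4.3 Minimization with many factors

Consider two arms with equal targets, coded by $T_i=\pm1$. Let $Z$ be a vector of categorical factors, where factor $f$ has weight $w_f$. Put
$$
\phi(z)=\big(w_f^{1/2}I(z_f=l)\big)_{f,l},\qquad D_t=\sum_{i\le t}T_i\phi(Z_i).
$$
Thus $\|D_t\|^2$ is the weighted sum of squared marginal imbalances. Pocock–Simon minimization with the variance criterion chooses the arm that makes $\|D_{t+1}\|^2$ smaller with probability $p\in(1/2,1]$. Ties are broken by a fair coin. We assume the following for fixed positive constants $l_0,q_0,w_0$.

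**(M)** The factors form $K$ independent groups. Each group contains at most $l_0$ factors, each with at most $l_0$ levels. Each group takes at least two joint values, and every value it takes has probability at least $q_0$. All weights lie in $[w_0,1]$.

Prevalences and weights may be unequal, and dependence within a group is otherwise unrestricted.

**Theorem 4.** *Fix $p\in(1/2,1]$. If*
$$
K/(\log n)^{12}\to\infty\qquad\text{and}\qquad K(\log n)^2/n\to0,
$$
*then minimization satisfies (E), uniformly over all factor distributions and weights satisfying (M). Hence Theorem 2 holds with $m_\pm/n\to1$ and $\varepsilon_n\to0$, uniformly over all outcome distributions.*

1. The theorem covers $K=\lfloor n^a\rfloor$ for every $a\in(0,1)$, and it includes the deterministic rule $p=1$. The probability that any two patients share a stratum is at most $n^2(1-q_0)^K\to0$. Adjustment by stratum is therefore unavailable.

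2. Let $W$ be any scalar baseline variable with bounded second moment. Then $n^{-1}\sum_iT_iW_i\to0$ in probability for the full trial. Indeed, this average differs by a martingale average from $n^{-1}\int E(W\mid z)\{L_n(z,1)-n\}\,dP(z)$, which tends to zero by the Cauchy–Schwarz inequality. Under (M), this settles the law of large numbers in the question left open by Tao and Zhang (2026).

3. The theorem does not cover slowly diverging $K$ or arbitrary dependence between factors, although Theorem 1 still applies. We also do not obtain the limiting distribution of the unadjusted estimator computed from all $n$ patients.

## 5 Tests and Confidence Sets

The following corollary is immediate from (3) and Theorem 2(i).

**Corollary 1.** *(i) Take any confidence set with coverage at least $1-\alpha$ in a simple randomized trial of size $m$. Apply it to the retained sample if $M\ge m$, and report the whole parameter space otherwise. The coverage is at least $1-\alpha$ for every sequential design and every $n$.*

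*(ii) Under (E), take $m=m_-$. Every statistic of the retained sample has the same distribution as under simple randomization, up to a total variation error $\varepsilon_n\to0$ that does not depend on the statistic.*

The same statements hold for tests. If a single choice of $m$ is inconvenient in (i), one may prespecify several sizes, divide $\alpha$ among them, and use the largest size not exceeding $M$.

For example, suppose the targets are constant and $m_j$ retained patients are in arm $j$. Their empirical distribution function, plus or minus $\{\log(2/\alpha)/(2m_j)\}^{1/2}$, is a monotone simultaneous band for $F_j$ (Massart, 1990). Part (i) makes this band valid in finite samples under every design.

For covariate adjustment, suppose the distribution of $W$ and the outcomes is fixed, $E\|W\|^3<\infty$, and $\operatorname{Var}(W)$ is nonsingular. Part (ii), combined with the simple randomization case of Lou et al. (2026, Theorem 1), gives
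$$
n^{1/2}\{\hat F_j(y)-F_j(y)\}\ \xrightarrow{d}\ N\!\left(0,\ \frac{F_j(y)\{1-F_j(y)\}-(1-\pi_j)\,c_j(y)^\top\operatorname{Var}(W)^{-1}c_j(y)}{\pi_j}\right),
$$
where $c_j(y)=\operatorname{Cov}\{W,I(Y_j\le y)\}$. Their results for survival curves, quantiles and restricted mean survival times transfer in the same way under their outcome conditions, as do their variance estimators. Thus (E) replaces both their condition (D) and the requirement that $W$ contain all stratum indicators.

---

# Supplementary Material

## S1 Proof of Lemma 1

The lemma is due to Popov and Teixeira (2015, Section 4). We include a proof in our notation.

Let $\Pi$ be a Poisson process with intensity $Q(do)\,du$, where $u>0$ is called the height. Listing its points by height gives $(\tilde O_k,\Gamma_k)$ with the stated distribution.

Let $r$ be a probability density with respect to $Q$. The region $\{u\le s\,r(o)\}$ has intensity $s$, so almost surely a unique point minimizes $u/r(o)$. Denote its first coordinate by $O$ and the minimum by $\xi$. Delete this point, and move every other point $(o,u)$ to $(o,u-\xi r(o))$. Call the result $\Pi'$.

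For fixed $s$, the region $\{u\le s\,r(o)\}$ is empty with probability $e^{-s}$. Independently of that event, the points above the region, lowered by $s\,r(o)$, have the distribution of $\Pi$. The Mecke formula (Last and Penrose, 2018, Theorem 4.1), with the substitution $u=s\,r(o)$, therefore gives
$$
E\{f(\xi,O)g(\Pi')\}=E\{g(\Pi)\}\int\!\!\int_0^\infty f(s,o)e^{-s}\,ds\;r(o)\,Q(do)
$$
for nonnegative measurable $f$ and $g$. Thus $\xi$, $O$ and $\Pi'$ are independent. They have the standard exponential distribution, the density $r$, and the distribution of $\Pi$, respectively.

Take $U$ independent of $\Pi$, and apply this operation successively with $r_1,\ldots,r_n$. By induction, $(\xi_i,O_i)$ has the required conditional distribution given the past. After each step, the remaining process has the distribution of $\Pi$ and is independent of everything selected so far.

After step $i$, the remaining points have been lowered by $G_i$. Hence the $i$th selected point had original height $R_i\le G_n(O_i)$, and every unselected point had height above $G_n$. This proves (a) and (b). The recursion uses only $U$, $\Pi$ and the known functions $r_i$. ∎

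## S2 Proof of Theorem 1

By Lemma 1(a), every point of height at most $\underline G$ is a patient, and the score of a patient equals its height. Thus $M=\#\{k:\Gamma_k\le\underline G\}$, and $O_{(k)}=\tilde O_k$ for $k\le M$. Inequality (3) and the total variation bound follow.

Finally, $0\le\underline G\le\int G_n\,dQ=\sum_t\xi_t$, which is at most $2n$ with probability tending to one. Kolmogorov's maximal inequality for the centered Poisson counting process on $[0,2n]$ gives $M-\underline G=O_p(n^{1/2})$. ∎

## S3 Proof of Theorem 2

For constants $c_t\in[0,b]$, Bernstein's inequality gives
$$
P\Big[\Big|\sum_{t\le N}c_t(\xi_t-1)\Big|>b\{(2Nx)^{1/2}+x\}\Big]\le2e^{-x}. \tag{S1}
$$
We use $x=3\log n$. The $\xi_t$ are independent of the trial. Conditionally on the trial, therefore, $|G_i(o)-L_i(o)|>a_n$ has probability at most $2n^{-3}$ for each $i$ and $o$.

*(i)* Put $u=n-d-a_n$. By (S1), $P(\Gamma_{m_-}>u)\le2n^{-3}$. By Lemma 1(b), the number of unselected points of height at most $u$ is conditionally Poisson with mean
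$$
\int(u-G_n)_+\,dQ\le nQ(|L_n-n|>d)+nQ(|G_n-L_n|>a_n).
$$
The last term has expectation at most $2n^{-2}$. Outside an event of probability at most $\varepsilon_n$, we have $\Gamma_{m_-}\le u$ and no such point exists. The retained sample then equals $\tilde O_1,\ldots,\tilde O_{m_-}$.

*(ii)* Given $\tilde O_1,\ldots,\tilde O_{m_+}$, generate $U$ and $\Gamma_1,\ldots,\Gamma_{m_+}$. Run the recursion of Lemma 1 on these points only, returning an arbitrary value if it cannot continue. With $v=n+d+a_n$, the output equals that of the full recursion whenever $\max_iR_i\le v<\Gamma_{m_+}$. Since $m_+\le2n$, (S1) gives $P(\Gamma_{m_+}\le v)\le2n^{-3}$.

If $R_i>v$, then either $G_i(O_i)-L_i(O_i)>a_n$ or the event $B_i=\{L_i(O_i)>n+d\}$ occurs. The first possibility has probability at most $2n^{-2}$ in total over $i$. For the second, put $C_i=\sum_{t\le i}P(B_t\mid H_{t-1})$. Since $L_t$ is determined by $H_{t-1}$,
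$$
C_n=\sum_t\int r_t\,I(L_t>n+d)\,dQ\le\rho\,nQ(L_n>n+d).
$$
Since $C_i$ is determined by $H_{i-1}$,
$$
P\Big(\bigcup_iB_i\Big)\le P(C_n>1)+E\sum_i(C_i-C_{i-1})I(C_i\le1)\le2E\min(1,C_n).
$$
Adding these bounds proves (ii). The final assertion follows from bounded convergence. ∎

## S4 Proof of Theorem 3

The argument uses the impossibility of generating unseen support points, familiar from sample amplification (Axelrod et al., 2020).

Draw $V_1,\ldots,V_N$ independently from the uniform distribution on $(0,1)$. Given these values and $X=x$, let $Y_j$ be uniform on $\{V_1,\ldots,V_N\}$ if $(x,j)\in B$, and zero otherwise. Consider the event that a sample contains at least $k$ distinct outcomes from this set.

Under $Q^m$, the event has probability at least $P\{\operatorname{Bin}(m,Q(B))\ge k\}-m^2/N$. For the output of the algorithm, its probability is at most $\varepsilon$ smaller.

Now average over the $V_l$. The trial reveals at most $N_B$ of them. Given the trial and the indices revealed, the others remain uniform and are independent of the output. Almost surely none of them appears in the output, so the event implies $N_B\ge k$. The distribution of $N_B$ does not depend on the outcome distribution. Letting $N\to\infty$ completes the proof. ∎

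## S5 Proof of Proposition 1

*(i)* Let $p_z=P(Z=z)$. The difference $n_{zj}-p_z\pi_jL_n(z,j)$ is a martingale with bounded increments, so it is $O_p(n^{1/2})$. Also, $n_z-np_z$ and $G_n(z,j)-L_n(z,j)$ are $O_p(n^{1/2})$. There are finitely many cells, each with fixed positive $Q$-measure. Both assertions follow, the second by Theorem 1.

*(ii)* The transition kernel commutes with $D\mapsto-D$, so its unique invariant distribution $\nu$ is symmetric. Hence $\int\ell(\langle v,D\rangle)\,d\nu(D)=1/2$ for every $v$.

By the ergodic theorem, the measures $n^{-1}\sum_{t\le n}\delta_{D_{t-1}}$ converge almost surely to $\nu$ on each fixed measurable set. The martingale strong law gives the same for $n^{-1}\sum_{t\le n}\xi_t\delta_{D_{t-1}}$.

A pointwise separable Vapnik–Chervonenkis class has finite $L^1$ bracketing numbers under every probability measure (Adams and Nobel, 2012). Both convergences are therefore uniform over open and closed half-spaces. Each function $\ell(\langle v,\cdot\rangle)$ is a mixture of indicators of such sets and of constants. Thus $L_n/n$ and $G_n/n$ converge uniformly to one, and Theorem 1 applies. ∎

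## S6 Proof of Theorem 4

We show that the drift of the imbalance vector is nearly linear and that no direction dominates its trajectory. Concentration over the covariates of a new patient then gives (E).

We use the following consequence of Talagrand's convex distance inequality (Talagrand, 1995, Theorem 4.1.1). Suppose $f$ is a convex $\Lambda$-Lipschitz function of independent random vectors whose supports have uniformly bounded diameters. Then
$$
P(|f-Ef|>x)\le C\exp(-cx^2/\Lambda^2). \tag{S2}
$$

Throughout, $n$ is large, and the positive constants $c,C$ depend only on $l_0,q_0,w_0,p$. Each step works on the events established in earlier steps, all of which have probability tending to one.

### Notation and elementary bounds

Write $E_z$ and $P_z$ for integration over a new patient, with the trial held fixed. A subscript $k$ denotes the coordinates of group $k$. Put
$$
\mu=E_z\phi,\qquad \eta=\phi-\mu,\qquad \Sigma=\operatorname{Var}(\phi),\qquad\beta=2p-1,
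$$
$$
s_t=\langle\phi,D_t\rangle,\qquad \bar s_t=E_zs_t,\qquad h_t=E_z|s_t|,\qquad \sigma_{tk}^2=D_{tk}^\top\Sigma_kD_{tk}.
$$
Let $S_t=\sum_{i\le t}T_i$ and $V_t=\sum_{i\le t}T_i\eta(Z_i)$, so that $D_t=V_t+S_t\mu$. The design satisfies $E(T_{t+1}\mid H_t,Z_{t+1}=z)=-\beta\operatorname{sgn}s_t(z)$. Consequently,
$$
L_n(z,\pm1)-n=\mp\beta\sum_{t=0}^{n-1}\operatorname{sgn}s_t(z). \tag{S3}
$$

Under (M), a group has only finitely many possible support patterns, and its nonzero probabilities and weights are bounded below. Hence the nonzero eigenvalues of $\Sigma_k$ lie in $[c,C]$, and $|\langle\eta_k,D_{tk}\rangle|\le C\sigma_{tk}$.

Let $P_0$ be the orthogonal projection onto the range of $\Sigma$, and put $\mu^\circ=\mu-P_0\mu$. The sum of the coordinates of a factor $f$ vanishes on that range and equals $w_f^{1/2}$ at $\mu$. Therefore $cK\le\|\mu^\circ\|^2\le\|\mu\|^2\le CK$.

Let $\mathcal V$ be the span of $\mu$ and the range of $\Sigma$. Each $D\in\mathcal V$ can be written as $P_0D+S\mu^\circ$, with $S=S_t$ when $D=D_t$. Using $\langle\mu,D\rangle=\langle\mu,P_0D\rangle+S\|\mu^\circ\|^2$, we obtain
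$$
|S|\le CK^{-1/2}\|D\|,\qquad \|D\|^2\le C\{D^\top\Sigma D+K^{-1}\langle\mu,D\rangle^2\}. \tag{S4}
$$
Independence of the groups gives $E_zs_t^4\le C(E_zs_t^2)^2$. Hölder's inequality and (S4) then give $h_t\ge c\|D_t\|$.

### Step 1: The imbalance is $O(K)$

Put $w=\|\phi\|^2=\sum_fw_f\le l_0K$. Then
$$
\|D_{t+1}\|^2-\|D_t\|^2=2T_{t+1}s_t(Z_{t+1})+w .
$$
Choose $C_1$ so that $\beta h_t\ge w$ whenever $\|D_t\|\ge C_1K$. Let $C_0=C_1+2$, and let $\tau$ be the first time at which $\|D_t\|>C_0K$.

Before $\tau$, we have $|s_t|\le s_*:=C_0Kw^{1/2}$. Set $\theta=\beta/(4s_*)$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives
$$
E\big[\exp\{2\theta T_{t+1}s_t(Z_{t+1})\}\mid H_t\big]\le1-2\theta\beta h_t+4\theta^2s_*h_t\le e^{-\theta\beta h_t}.
$$
Apply Markov's inequality to the resulting stopped supermartingales, and take a union bound over pairs of times. Since $3\theta^{-1}\log n\le K^2$, with probability at least $1-1/n$,
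$$
\|D_{t_2}\|^2+\beta\sum_{t=t_1}^{t_2-1}h_t\le\|D_{t_1}\|^2+w(t_2-t_1)+K^2
$$
for all $t_1<t_2\le\min(n,\tau)$.

If $\tau\le n$, take $t_2=\tau$, and let $t_1$ be the last earlier time with $\|D_{t_1}\|<C_1K$. We get $\|D_\tau\|^2\le(C_1^2+1)K^2+w\le C_0^2K^2$, a contradiction. Thus, for all times up to $n$,
$$
\|D_t\|\le C_0K,\qquad |S_t|\le CK^{1/2},\qquad \sum_{t=t_1}^{t_2-1}|\bar s_t|\le CK(t_2-t_1+K). \tag{S5}
$$

Call a time $t$ *$B$-central* if $t\ge K$ and $|\bar s_t|\le BK$. Among any $\ell$ consecutive times, at most $K+C(\ell+K)/B$ are not $B$-central. Fix $B_0$ so that at least half are $B_0$-central whenever $\ell\ge4K$.

### Step 2: The score is spread out

Fix $t\in[K,n]$ and put $m=\lfloor K/16\rfloor$. Choose a unit vector $v_k$ in the range of each $\Sigma_k$, so that $\sigma_{tk}\ge c|\langle v_k,D_{tk}\rangle|$.

For fixed signs $\epsilon_1,\ldots,\epsilon_m$, and given $H_{t-m}$, the variables
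$$
\Big\langle v_k,\ D_{t-m,k}+\sum_{i=1}^m\epsilon_i\phi_k(Z_{t-m+i})\Big\rangle,\qquad k=1,\ldots,K,
$$
are independent. By the Berry–Esseen theorem, each is within $cK^{1/2}$ of zero with probability at most $1/4$, provided $c$ is small. By Hoeffding's inequality, more than half are this small with probability at most $e^{-K/8}$.

A union bound over all signs and times has total probability at most $n2^me^{-K/8}\to0$. It covers the signs actually assigned. Hence, at every $t\in[K,n]$, at least $K/2$ groups have $\sigma_{tk}\ge cK^{1/2}$. Since $\sum_k\sigma_{tk}^2\le CK^2$, at least $K/4$ groups satisfy
$$
cK^{1/2}\le\sigma_{tk}\le CK^{1/2}. \tag{S6}
$$

Put $s_{tk}=s_t-\langle\eta_k,D_{tk}\rangle$, and let $s$ denote either $s_t$ or $s_{tk}$. The centered terms of $s$ from groups satisfying (S6) have total variance of order $K^2$. Their sum has Berry–Esseen error $O(K^{-1/2})$. Conditioning on the other terms gives, for every interval $I$ with $|I|\ge K^{1/2}$,
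$$
P_z(s\in I)\le C|I|/K. \tag{S7}
$$

By Chebyshev's inequality, the other centered terms sum to at most $CK$ in absolute value with probability at least $1/2$. Fix $C_2\ge1$ such that always $|\langle\eta_k,D_{tk}\rangle|\le C_2K$ under (S5). At $B$-central times, the same normal approximation gives
$$
P_z(s\in I)\ge c_B|I|/K\qquad\text{if }I\subset[-C_2K,C_2K]\text{ and }|I|\ge C_BK^{1/2}, \tag{S8}
$$
where $c_B$ and $C_B$ may also depend on $B$.

### Step 3: No group dominates

We prove that
$$
\max_{t\le n}\max_k\sigma_{tk}\le CK^{3/4}. \tag{S9}
$$
Let $g_t=E(V_{t+1}-V_t\mid H_t)=-\beta E_z(\eta\operatorname{sgn}s_t)$. Fix $k$, put $a=\langle\eta_k,D_{tk}\rangle$, and let $a'$ be an independent copy of $a$. Then
$$
\langle D_{tk},g_{tk}\rangle=-\frac\beta2E_z\big[(a-a')\{\operatorname{sgn}(s_{tk}+a)-\operatorname{sgn}(s_{tk}+a')\}\big]\le0 .
$$
With probability at least $q_0^2$, the variables $a$ and $a'$ take their largest and smallest values, which differ by at least $\sigma_{tk}$. By (S8), the expression is therefore at most $-c\sigma_{tk}^2/K$ at $B_0$-central times for which $\sigma_{tk}\ge CK^{1/2}$.

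Put $y_t=\|V_{tk}\|$ and $y_*=C_3K^{3/4}$. The vector $V_{tk}$ lies in the range of $\Sigma_k$, and $\|D_{tk}-V_{tk}\|\le CK^{1/2}$. Thus
$$
cy_t-CK^{1/2}\le\sigma_{tk}\le Cy_t+CK^{1/2}.
$$
Let $I_t$ indicate that $t$ is $B_0$-central. Use $\|g_{tk}\|\le C$ and the inequality
$$
\|x+\Delta\|\le\|x\|+\frac{\langle x,\Delta\rangle}{\|x\|}+\frac{\|\Delta\|^2}{2\|x\|}.
$$
For a sufficiently large constant $C_3$, whenever $y_t\ge y_*$,
$$
E(y_{t+1}-y_t\mid H_t)\le\frac{CK^{1/2}}{y_*}-\frac{cy_*}{K}I_t\le K^{-1/4}(1-4I_t).
$$

The increments of $y_t$ are bounded. By Azuma's inequality and a union bound, its martingale part changes by at most $C(\ell\log n)^{1/2}$ over every interval of length $\ell$, simultaneously for all $k$. After $\ell$ steps of an excursion above $y_*$, therefore,
$$
y_t\le y_*+C+C(\ell\log n)^{1/2}+K^{-1/4}\Big(\ell-4\sum I_{t'}\Big),
$$
where the sum is over those $\ell$ steps. If $\ell<4K$, the right side is $O(K^{3/4})$. If $\ell\ge4K$, the last term is at most $-\ell K^{-1/4}$ and outweighs $C(\ell\log n)^{1/2}$. This proves (S9).

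### Step 4: The drift is nearly linear

Fix a smooth nondecreasing function $\psi$ that equals $\operatorname{sgn}$ outside $[-1,1]$ and has $\psi'>0$ on $[-1/2,1/2]$. Put
$$
\omega=K^{5/6},\qquad\gamma_t=\beta\omega^{-1}E_z\psi'(s_t/\omega).
$$
For $t\ge K$, (S7) gives $0\le\gamma_t\le C/K$. At $B$-central times, (S8) gives $\gamma_t\ge c_B/K$.

Replace $\operatorname{sgn}s_t$ by $\psi(s_t/\omega)$ in $g_t$. Since $\|\Sigma\|_{\rm op}\le C$, the Cauchy–Schwarz inequality bounds the norm of the change by
$$
CP_z(|s_t|\le\omega)^{1/2}\le CK^{-1/12}.
$$
By (S9), $|s_t-s_{tk}|\le C\sigma_{tk}\le\omega$. Expand $\psi$ about $s_{tk}/\omega$, using the independence of $\eta_k$ and $s_{tk}$. Then replace $s_{tk}$ by $s_t$ in the derivative. Both errors vanish unless $|s_{tk}|\le2\omega$, so (S7) gives
$$
\big\|E_z\{\eta_k\psi(s_t/\omega)\}-\omega^{-1}E_z\{\psi'(s_t/\omega)\}\Sigma_kD_{tk}\big\|\le\frac{C\sigma_{tk}^2}{\omega K}.
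$$
By (S5) and (S9), $(\sum_k\sigma_{tk}^4)^{1/2}\le CK^{7/4}$. Hence
$$
\|g_t+\gamma_t\Sigma D_t\|\le CK^{-1/12},\qquad K\le t\le n. \tag{S10}
$$

### Step 5: No direction dominates

Let $P_1$ be the orthogonal projection onto $\mu^\perp$, and put
$$
\tilde D_t=P_1D_t=D_t-\bar s_t\mu/\|\mu\|^2 .
$$
Its increment is $\Delta_t=T_{t+1}P_1\eta(Z_{t+1})$. By (S10),
$$
\Delta_t=-\gamma_tP_1\Sigma\tilde D_t+\kappa_t+\zeta_t,\qquad\|\kappa_t\|\le CK^{-1/12}+CK^{-3/2}|\bar s_t|,
$$
where $\zeta_t=\Delta_t-E(\Delta_t\mid H_t)$. Unmarked sums in this step run over $K\le t<n$. By (S5), $\sum\|\kappa_t\|\le CnK^{-1/12}$.

Let $\lambda$ be the largest eigenvalue of $\sum\gamma_t\tilde D_t\tilde D_t^\top$. We may assume $\lambda>0$. A corresponding unit eigenvector $v$ lies in $\mathcal V\cap\mu^\perp$, so $v^\top\Sigma v\ge c$ by (S4).

Sum the identity
$$
\langle v,\tilde D_{t+1}\rangle^2-\langle v,\tilde D_t\rangle^2=2\langle v,\tilde D_t\rangle\langle v,\Delta_t\rangle+\langle v,\Delta_t\rangle^2 .
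$$
The linear drift contributes exactly $-2\lambda v^\top\Sigma v$. Therefore
$$
c\lambda\le CK^2+CnK^{11/12}+2\Big\|\sum\tilde D_t\zeta_t^\top\Big\|_F+\Big\|\sum\eta(Z_{t+1})\eta(Z_{t+1})^\top\Big\|_{\rm op},
$$
where $\|\cdot\|_F$ is the Frobenius norm.

Inserting $I(\|D_t\|\le C_0K)$ does not change the first matrix sum on the event (S5). The resulting martingale has expected squared Frobenius norm at most $CnK^3$. The second matrix sum differs from $(n-K)\Sigma$ by $O_p(Kn^{1/2})$ in Frobenius norm. Consequently,
$$
\lambda=O_p(nK\alpha_n),\qquad\alpha_n=K^{-1/12}+(K/n)^{1/2}.
$$
The assumptions on $K$ give $\alpha_n\log n\to0$.

Let $\mathcal C_B$ be the set of $B$-central times below $n$. At these times, $\gamma_t\ge c_B/K$ and $\|D_t-\tilde D_t\|\le CBK^{1/2}$. For every fixed $B$, it follows that
$$
\sup_{\|v\|=1}\frac1n\sum_{t\in\mathcal C_B}\langle v,D_t\rangle^2=O_p(K^2\alpha_n). \tag{S11}
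$$

### Step 6: Concentration of the exposure

Fix $\delta\in(0,1)$. By Step 1, we can choose $B$ so that $|\mathcal C_B|\ge(1-\delta)n$. Define
$$
\chi(s)=-1+\Big(2+\frac{s}{\delta K}\Big)_+-\Big(\frac{s}{\delta K}\Big)_+,\qquad f(\phi)=\frac1n\sum_{t\in\mathcal C_B}\chi(\langle\phi,D_t\rangle).
$$
We have $\operatorname{sgn}s\le\chi(s)\le\operatorname{sgn}s+2I(|s|\le2\delta K)$. Together with (S7), this gives
$$
\frac1n\sum_{t<n}\operatorname{sgn}s_t\le f+\delta,\qquad E_zf\le\frac1n\sum_{t<n}E_z\operatorname{sgn}s_t+C\delta,
$$
where $C$ does not depend on $\delta$ or $B$.

The process $S_n+\beta\sum_{t<n}E_z\operatorname{sgn}s_t$ is a martingale with bounded increments, and $|S_n|\le CK^{1/2}$. Hence $E_zf\le C\delta$ with probability tending to one.

The function $f$ is a difference of two convex functions of $\phi$. By (S11) and the Cauchy–Schwarz inequality, both have Lipschitz constant at most some $\Lambda=O_p(\alpha_n^{1/2})$. Applying (S2) to each, with the trial held fixed, yields
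$$
nP_z(f>E_zf+2\delta)\le Cn\exp(-c\delta^2/\Lambda^2)\to0
$$
in probability, because $\Lambda^2\log n=o_p(1)$. The same argument applies to $-s_t$. By (S3),
$$
nQ(|L_n-n|>C\delta n)\to0\quad\text{in probability, for every }\delta\in(0,1).
$$
All bounds are uniform under (M). Letting $\delta$ decrease sufficiently slowly with $n$ gives (E), uniformly. ∎
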